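\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\title[Minimizing measures in generic families]
{A pigeonhole bound for minimizing measures in generic families of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the theorem of Bernard and Contreras on the generic number of
minimizing measures from one inequality and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

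Throughout, $M$ is a closed smooth manifold with a Riemannian metric. Time
runs over $\T=\R/\Z$ in the periodic case, and over $\T=\{0\}$ in the
autonomous case.

A $C^2$ function $L(t,x,v)$ on $\T\times TM$ is a \emph{Tonelli Lagrangian}
when
\begin{itemize}
\item it is \emph{convex} in $v$, in Mather's sense that $L_{vv}$ is positive
definite;
\item it is \emph{superlinear}: $L(t,x,v)/|v|\to+\infty$ as $|v|\to+\infty$;
\item its Euler-Lagrange flow is \emph{complete}.
\end{itemize}
It is \emph{strong Tonelli} when these conditions survive the addition of any
potential $u\in C^\infty(\T\times M,\R)$.

We write $\lan f,\mu\ran=\int f\,d\mu$. A \emph{minimizing measure} of $L$ is
a Borel probability on $\T\times TM$ which has the least action
$\lan L,\mu\ran$ among those invariant under the Euler-Lagrange flow. These
measures form a convex set $\fM(L)$. The dimension of a convex set is that of
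its affine hull.

Potentials carry the $C^\infty$ topology, and \emph{residual} means a
countable intersection of dense open sets. Ma\~n\'e \cite{Mane} showed that
$\fM(L-u)$ is a single point for a residual set of $u$. Bernard and Contreras
\cite[Theorem~1]{BC} extended this to families as follows, and our purpose is
to give a short proof of their result.

\begin{Thm}[Bernard and Contreras]\label{main}
If $A$ is a convex set of strong Tonelli Lagrangians of finite dimension $d$,
then the potentials $u$ in some residual set
$\cO\subset C^\infty(\T\times M,\R)$ satisfy
$$
\dim\fM(L-u)\le d\qquad\text{for all }L\in A.
$$
In particular, none of these Lagrangians $L-u$ has more than $d+1$ ergodic
minimizing measures.
\end{Thm}

The main example comes from Mather's theory \cite{Mather}. Subtracting a
closed 1-form $\lambda$ from $L$ does not change the flow, and
$\fM(L-\lambda)$ depends on $\lambda$ only through its cohomology class $c$.
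Letting $\lambda$ range over a space of closed forms which maps isomorphically
onto $H^1(M,\R)$, one obtains:

\begin{Cor}[\cite{BC}]
Given a strong Tonelli Lagrangian $L$, there is a residual set of potentials
$u$ for which, in every class $c\in H^1(M,\R)$, the number of ergodic
minimizing measures of $L-u-c$ is at most $1+\dim H^1(M,\R)$.
\end{Cor}

The proof in \cite{BC} uses the upper semicontinuity of sets of minimizers, a
finite dimensional approximation of the space of measures, a Legendre
transform, and a bound on the Hausdorff dimension of the singular set of a
convex function. Bernard \cite{Bernard} later found a second proof, written
for autonomous systems. It replaces the approximation by a theorem of
Zaj\'{\i}\v{c}ek \cite{Zajicek} on monotone maps in Banach spaces, combined
with a theory of rectifiable sets of finite codimension in Banach and
Fr\'echet spaces. That method also shows that the exceptional potentials form
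a countably rectifiable set, a refinement which we do not pursue. For short
proofs in the related problem of ergodic optimization without parameters, see
\cite{JLLZ}.

The proof below needs none of these tools. If $L-u$ has too many minimizing
measures, they are spread out in $d+1$ directions of the space of potentials.
Moving $u$ by $\e$ in these directions destroys this situation, unless $L$
also moves by an amount of order $\e$. But there are about $\e^{-d-1}$
essentially different ways to move $u$, and only about $\e^{-d}$ ways to
choose $L$.

Two ingredients are borrowed. Splitting an exceptional set into countably many
pieces, on each of which monotonicity gives a Lipschitz estimate, is the
method of Zaj\'{\i}\v{c}ek \cite{Zajicek}, whose relevance to this problem was
seen by Bernard \cite{Bernard}. Comparing the minimizing measures of different
Lagrangians is possible thanks to Ma\~n\'e \cite{Mane}. The simplification
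comes from treating the parameter as an error term in the monotonicity
inequality, and then counting points on a finite grid. The only results we
quote are the classical facts of Mather and Ma\~n\'e in Lemma~\ref{facts},
which are also the dynamical input of \cite{BC}.

\section{An Abstract Result}

The data in this section are
\begin{itemize}
\item a closed manifold $X$, with $E=C^\infty(X,\R)$;
\item a bounded set of parameters $P\subset\R^d$;
\item for each $(a,u)\in P\times E$, a convex set $K(a,u)$, possibly empty, of
Borel probabilities on $X$.
\end{itemize}
Our only hypothesis is that, for some constant $C>0$,
\begin{equation}\label{mono}
\lan u'-u,\mu-\mu'\ran\le C\,|a-a'|
\quad\text{whenever }\mu\in K(a,u),\ \mu'\in K(a',u').
\end{equation}

\begin{Thm}\label{abs}
There is a residual set $\cO\subset E$ such that $\dim K(a,u)\le d$ for all
$u\in\cO$ and $a\in P$.
\end{Thm}

\begin{proof}
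Fix a countable set $W$ of smooth maps $X\to\R^{d+1}$ which is uniformly dense
in $C^0(X,\R^{d+1})$. For $w\in W$ and $y\in\R^{d+1}$, the scalar product
$y\cdot w$ is an element of $E$. Let $N_w$ be the set of those $u\in E$ for
which some $a\in P$ has the following property:
\begin{equation}\label{spread}
\begin{gathered}
\text{for every unit vector $e\in\R^{d+1}$,}\\
\text{there is $\mu\in K(a,u)$ with $\lan e\cdot w,\mu\ran\ge1$.}
\end{gathered}
\end{equation}
We show in \ref{cover} that the sets $N_w$ cover the potentials for which the
conclusion fails, and in \ref{thin} that each of them is nowhere dense. The
theorem then holds with
$$
\cO=\bigcap_{w\in W}\big(E\setminus\overline{N_w}\big).\qedhere
$$
\end{proof}

\subsection{Covering}\label{cover}

Suppose that $\dim K(a,u)>d$, and take affinely independent measures
$\mu_0,\dots,\mu_{d+1}$ in $K(a,u)$. Since they all have mass one, they are
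linearly independent. The integrals of a continuous function against them can
therefore be prescribed at will.

Let $p_0,\dots,p_{d+1}$ be the vertices of a simplex in $\R^{d+1}$ which
contains the closed ball of radius $2$ about the origin. Choose a continuous
map $f:X\to\R^{d+1}$ with $\lan f,\mu_j\ran=p_j$ for all $j$, and then
$w\in W$ with $\sup|w-f|\le1$. For every unit vector $e$, some vertex
satisfies $e\cdot p_j\ge2$, and then $\lan e\cdot w,\mu_j\ran\ge1$. Thus
$u\in N_w$.\qed

\subsection{Nowhere dense}\label{thin}

Suppose that $\overline{N_w}$ has an interior point $u$. Then there is
$\delta>0$ such that $u+y\cdot w\in\overline{N_w}$ for all
$y\in[0,\delta]^{d+1}$. Let $\e>0$. For each point $y$ of the grid
$\e\Z^{d+1}\cap[0,\delta]^{d+1}$, choose $u_y\in N_w$ with
\begin{equation}\label{near}
\sup_X|u_y-u-y\cdot w|\le\e/4,
\end{equation}
and a parameter $a_y\in P$ such that \eqref{spread} holds for $K(a_y,u_y)$.

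The grid has at least $(\delta/\e)^{d+1}$ points, whereas the bounded set
$P\subset\R^d$ is covered by $O(\e^{-d})$ sets of diameter less than $\e/C$.
If $\e$ is small, the pigeonhole principle gives two distinct grid points
$y,z$ with
$$
C\,|a_y-a_z|<\e .
$$
Put $e=(z-y)/|z-y|$. Applying \eqref{spread} to $e$ and to $-e$, we find
$\mu\in K(a_y,u_y)$ and $\nu\in K(a_z,u_z)$ with
$$
\lan e\cdot w,\mu\ran\ge1,\qquad \lan e\cdot w,\nu\ran\le-1 .
$$
By \eqref{near}, the function $u_z-u_y$ is uniformly within $\e/2$ of
$|z-y|\,e\cdot w$. Hence
$$
\lan u_z-u_y,\mu-\nu\ran\ \ge\ 2|z-y|-\e\ \ge\ \e\ >\ C\,|a_y-a_z|,
$$
which contradicts \eqref{mono}.\qed

\section{Application to minimizing measures}

We now take $X=\T\times M$. Denote by $\pi\mu$ the image of a measure $\mu$
under the projection $\T\times TM\to X$, and let
$$
B_n=\{(t,x,v)\in\T\times TM: |v|\le n\}.
$$

\begin{Lemma}[Mather, Ma\~n\'e]\label{facts}
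Let $L$ and $L'$ be Tonelli Lagrangians.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item\label{graph} The measures of $\fM(L)$ are all supported in a single
$B_n$, and $\pi$ is injective on $\fM(L)$.
\item\label{compare} If $\mu\in\fM(L)$ and $\mu'\in\fM(L')$, then
$\lan L,\mu\ran\le\lan L,\mu'\ran$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Mather's compactness and graph theorems
\cite[Proposition~4 and Theorem~2]{Mather}, the measures of $\fM(L)$ are
supported in one compact set, on which the projection to $X$ is injective.
This gives (\ref{graph}).

A probability is \emph{holonomic} if it is a limit, tested on continuous
functions of at most linear growth in $v$, of uniform measures along lifts
$(t,\gamma(t),\dot\gamma(t))$ of $C^1$ curves of integer period. This notion
does not involve any Lagrangian. Ma\~n\'e \cite[\S1]{Mane} proved that the
minimizing measures of a Tonelli Lagrangian are holonomic, and that they
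minimize its action among all holonomic probabilities. The first assertion for
$L'$ and the second for $L$ give (\ref{compare}).

If $M$ is not connected, these theorems are applied to each component.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Choose affine coordinates on $A$, so that its elements are
$$
L_a=L_0+a\cdot\ell,\qquad a\in Q,
$$
where $Q\subset\R^d$ and $\ell:\T\times TM\to\R^d$ is continuous. For each
integer $n\ge1$ we use Theorem~\ref{abs} with the following data:
\begin{itemize}
\item $P_n=\{a\in Q:|a|\le n\}$;
\item $K_n(a,u)=\{\pi\mu:\mu\in\fM(L_a-u),\ \mu(B_n)=1\}$.
\end{itemize}
To check \eqref{mono}, let $\mu\in\fM(L_a-u)$ and $\mu'\in\fM(L_{a'}-u')$ be
supported in $B_n$. Two applications of Lemma~\ref{facts}(\ref{compare}) give
$$
\lan L_a-u,\mu-\mu'\ran\le0\le\lan L_{a'}-u',\mu-\mu'\ran,
$$
and therefore
$$
\lan u'-u,\pi\mu-\pi\mu'\ran\le\lan L_{a'}-L_a,\mu-\mu'\ran
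\le2\,|a-a'|\,\max_{B_n}|\ell| .
$$
So Theorem~\ref{abs} provides residual sets $\cO_n$, and we let
$\cO=\bigcap_n\cO_n$.

Let $u\in\cO$ and $a\in Q$. By Lemma~\ref{facts}(\ref{graph}), for $n\ge|a|$
large enough, $\pi$ is an affine bijection from $\fM(L_a-u)$ onto $K_n(a,u)$.
Consequently
$$
\dim\fM(L_a-u)=\dim K_n(a,u)\le d.
$$
Finally, distinct ergodic measures are mutually singular, hence affinely
independent, so $\fM(L_a-u)$ contains at most $d+1$ of them.
\end{proof}

\begin{Remark}
The affine structure of $A$ was used only to bound $|L_a-L_{a'}|$ on $B_n$.
Suppose instead that $(L_a)_{a\in Q}$, with $Q\subset\R^d$, is any family of
strong Tonelli Lagrangians such that, for some $s\in(0,1]$ and all $n$,
$$
\max_{B_n}|L_a-L_{a'}|\le C_n|a-a'|^s\qquad(a,a'\in P_n).
$$
Then \eqref{mono} holds with $|a-a'|^s$ in place of $|a-a'|$, and the covering
of the parameters in \ref{thin} needs $O(\e^{-d/s})$ sets. Replacing $d+1$ by
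the least integer greater than $d/s$, the same proof gives a residual set of
$u$ such that $\dim\fM(L_a-u)\le d/s$ for all $a\in Q$.
\end{Remark}

\end{document}
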